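\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bT}{\mathbf{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of Furstenberg-type estimates]{A short proof of the Furstenberg-type estimates of Orponen and Shmerkin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Furstenberg-type estimates of Orponen and Shmerkin under single-scale and Katz-Tao non-concentration. They all follow from one inequality, valid for arbitrary sets of squares, which we derive directly from the Furstenberg set estimate of Ren and Wang.
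\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

How few $\delta$-tubes can there be, if an $s$-dimensional family of $M$ of them passes through each square in a given set $\cP$ of $\delta$-squares? When $\cP$ is a Frostman set, the answer was found by Ren and Wang \cite{RW}, following work of Orponen and Shmerkin \cite{OS23,OSABC}. We begin by recalling their theorem. An arrangement of the kind just described is called a \emph{nice configuration}, and precise definitions are collected in Section \ref{sec:prelim}. All scales in this paper are dyadic. For fixed $s \in (0,1]$, write
\begin{equation}\label{eq:gamma}
\gamma(t) := \min\left\{t,\tfrac{s+t}{2},1\right\} = \tfrac{1}{2}\min\{t,s\} + \tfrac{1}{2}\min\{t,2-s\}, \qquad t \in [0,2].
\end{equation}

\begin{thm}[{\cite[Theorem 4.1]{RW}}]\label{thm:RW}
Given $s \in (0,1]$, $t \in (0,2]$ and $\eta > 0$, there are $\e_{F},\rho_{0} > 0$ with the following property. If $\rho \leq \rho_{0}$, if $(\cP,\cT)$ is a $(\rho,s,\rho^{-\e_{F}},M)$-nice configuration with $|\cT(p)| = M$ for all $p \in \cP$, and if $\cP \subset [0,1)^{2}$ is a Frostman $(\rho,t,\rho^{-\e_{F}})$-set, then
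\[ |\cT| \geq \rho^{\eta}\rho^{-\gamma(t)}M. \]
\end{thm}

Orponen and Shmerkin \cite{OS} recently used Theorem \ref{thm:RW} to obtain sharp bounds under much weaker hypotheses on $\cP$. The purpose of this paper is to give a simpler proof of their results. The first one only asks for non-concentration at a single scale, a condition which originates in \cite{Sh}.

\begin{thm}[{\cite[Theorem 1.2]{OS}}]\label{thm:single}
Let $s \in (0,1]$, $t \in [0,2]$, $0 < u \leq \min\{t,2-t\}$ and $0 < \zeta < \tfrac{t}{2} + \tfrac{su}{2}$. There are $\e,\delta_{0} > 0$, depending only on these parameters, such that for $\delta \leq \delta_{0}$, every $(\delta,s,\delta^{-\e},M)$-nice configuration $(\cP,\cT)$ with $|\cP| = \delta^{-t}$ and
\begin{equation}\label{eq:single}
|\cP \cap Q| \leq \delta^{u}|\cP|, \qquad Q \in \cD_{\delta|\cP|^{1/2}},
\end{equation}
satisfies $|\cT| \geq M\delta^{-\zeta}$.
\end{thm}

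If $\delta|\cP|^{1/2}$ is not dyadic, it may be rounded either way in \eqref{eq:single}. The other two results concern Katz-Tao sets and their products.

\begin{thm}[{\cite[Theorem 1.4]{OS}}]\label{thm:KT}
Let $s \in (0,1]$, $t \in [s,2-s]$ and $\eta > 0$. There are $\e,\delta_{0} > 0$ such that for $\delta \leq \delta_{0}$, every $(\delta,s,\delta^{-\e},M)$-nice configuration $(\cP,\cT)$ in which $\cP$ is a Katz-Tao $(\delta,t,\delta^{-\e})$-set satisfies
\[ |\cT| \geq \delta^{\eta}M|\cP|^{(s+t)/(2t)}. \]
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{OS}}]\label{thm:product}
Let $s,\alpha,\beta \in (0,1]$ with $s \leq \alpha + \beta \leq 2-s$, and let $\eta > 0$. There are $\e,\delta_{0} > 0$ such that for $\delta \leq \delta_{0}$ the following is true. If $A$ is a Katz-Tao $(\delta,\alpha,\delta^{-\e})$-set of intervals, $B$ is a Katz-Tao $(\delta,\beta,\delta^{-\e})$-set of intervals, and $(A \times B,\cT)$ is a $(\delta,s,\delta^{-\e},M)$-nice configuration, then
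\[ |\cT| \geq \delta^{\eta}M \begin{cases} |A||B|^{(\beta+s-\alpha)/(2\beta)} & \text{if } \alpha \leq s, \\ |A|^{(\alpha+s)/(2\alpha)}|B|^{1/2} & \text{if } \alpha \geq s. \end{cases} \]
\end{thm}

For sharpness, and for the consequence of Theorem \ref{thm:single} in projection theory, see \cite[Section 5 and Corollary 1.3]{OS}. Variants in which the hypothesis on the tubes is weakened instead can be found in \cite{DO,DW,WW}.

We will obtain all three theorems from one inequality, which assumes nothing about $\cP$. For $\kappa \in [0,2]$, let
\begin{equation}\label{eq:K}
K_{\kappa}(\cP) := \max_{Q} |\cP \cap Q| \left(\frac{\delta}{\ell(Q)}\right)^{\kappa}
\end{equation}
be the \emph{$\kappa$-dimensional Katz-Tao constant} of $\cP$. Here $Q$ runs over the dyadic squares of side-length $\ell(Q) \in [\delta,1]$.

\begin{thm}\label{thm:main}
Let $s \in (0,1]$ and $\eta > 0$. There are $\e,\delta_{0} > 0$ such that for $\delta \leq \delta_{0}$, every $(\delta,s,\delta^{-\e},M)$-nice configuration $(\cP,\cT)$ satisfies
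\begin{equation}\label{eq:main}
|\cT| \geq \delta^{\eta}M \frac{|\cP|}{\sqrt{K_{s}(\cP)K_{2-s}(\cP)}}.
\end{equation}
\end{thm}

The proof in \cite{OS} combines Theorem \ref{thm:RW} with three further tools: the extraction of uniform subsets, a decomposition lemma for Lipschitz functions from \cite{SW}, and a multiscale decomposition of nice configurations from \cite{OS23,SW2}. These are \cite[Lemmas 2.2--2.3 and Corollary 2.5]{OS}. It then treats three ranges of exponents separately, and ends with a case analysis. We need none of this. The only result we quote is Theorem \ref{thm:RW}, and we apply it for finitely many values of $t$.

The idea is to follow a single incidence. Choose $p \in \cP$ and then $T \in \cT(p)$ at random, and let $\nu_{Q}$ be the law of $T$ given $p \subset Q$. As $Q$ shrinks from a unit square to $p$, the number $\nu_{Q}(T)$ goes from at least about $1/|\cT|$ to about $1/M$. So $|\cT|/M$ is bounded from below by the total growth of $\nu_{Q}(T)$. Theorem \ref{thm:RW} shows that growth occurs, with high probability, between any two scales where $\cP$ obeys a Frostman bound around $p$. A union bound handles all pairs of scales at once. We may therefore select the scales \emph{after} choosing $p$, which makes uniform subsets unnecessary. The contributions of different scales are combined by multiplying fractions.

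Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:single}--\ref{thm:product} are deduced in Section \ref{sec:cor}.

\begin{remark}
The plan of applying Theorem \ref{thm:RW} on blocks of scales with increasing exponents is taken from \cite{OS}, and goes back to \cite{Sh,SW}. Although \eqref{eq:main} is not stated in \cite{OS}, for uniform sets it is implicit in the intermediate bounds of \cite[Section 3]{OS}. Our telescoping product is a pointwise form of the chain rule for mutual information. It is close in spirit to the local entropy averages of Hochman and Shmerkin \cite{HS}, and to arguments with Kolmogorov complexity such as \cite{St}, where the scales also depend on the point. The pigeonholing in Proposition \ref{prop:growth} is of the same kind as in \cite[Proposition 4.1]{OS23}. Maximising a density, as in Lemma \ref{lem:chain}, is the device behind the familiar two-ends reduction, and a fixed grid of exponents is also used in \cite[Section 2]{DW}.
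\end{remark}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Squares, tubes, and nice configurations}

We write $\cD_{\delta}$ for the half-open dyadic $\delta$-squares in $[-1,1)^{2}$. If $\cP \subset \cD_{\delta}$, then $|\cP \cap Q|$ is the number of elements of $\cP$ contained in $Q$. The map $S_{Q}$ is the homothety with positive ratio taking a dyadic square $Q$ to $[0,1)^{2}$.

\begin{definition}
A non-empty family $\cP \subset \cD_{\delta}$ is a \emph{Frostman $(\delta,t,C)$-set} if $|\cP \cap Q| \leq C\ell(Q)^{t}|\cP|$ for all dyadic $Q$ with $\delta \leq \ell(Q) \leq 1$. It is a \emph{Katz-Tao $(\delta,t,C)$-set} if $|\cP \cap Q| \leq C(\ell(Q)/\delta)^{t}$ for the same $Q$. The same terms are used for families of dyadic $\delta$-intervals in $[-1,1)$.
\end{definition}

A \emph{dyadic $\delta$-tube} $T$ is the union of the lines $y = a'x + b'$ with $(a',b')$ in a dyadic square $[a,a+\delta) \times [b,b+\delta) \subset [-1,1) \times \R$. Its \emph{slope} is $\sigma(T) := a$, and $\cT^{\delta}$ denotes the set of all such tubes. At most $7$ tubes of slope $a$ can meet a square $p \in \cD_{\delta}$ with lower left corner $(x_{0},y_{0})$, because the lines in question satisfy $|b' - (y_{0} - ax_{0})| < 3\delta$. In particular, at most $14/\delta$ tubes meet $p$.

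\begin{definition}\label{def:nice}
Let $\cP \subset \cD_{\delta}$ be non-empty, and let $\cT \subset \cT^{\delta}$ be finite. The pair $(\cP,\cT)$ is a \emph{$(\delta,s,C,M)$-nice configuration} if each $p \in \cP$ is assigned a family $\cT(p) \subset \cT$ of tubes meeting $p$, with $C^{-1}M \leq |\cT(p)| \leq CM$ and
\begin{equation}\label{eq:nice}
|\{T \in \cT(p) : \sigma(T) \in I\}| \leq C|I|^{s}|\cT(p)|
\end{equation}
for all dyadic intervals $I$ of length $|I| \in [\delta,1]$.
\end{definition}

As in \cite{RW}, the family $\cT(p)$ need not contain every tube of $\cT$ meeting $p$. In \cite{OS} it does, and \eqref{eq:nice} is imposed on the set of slopes. By the observation above, a configuration which is nice in that sense is also nice in ours, with $7C$ in place of $C$. Such constant factors are absorbed by adjusting $\e$. The same goes for the use of balls rather than dyadic squares in \cite{RW}.

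\subsection{Changing the scale}

We will apply Theorem \ref{thm:RW} at scales $\rho \in [\delta,1]$, and it is convenient to measure all errors in terms of $\delta$.

\begin{lem}\label{lem:RW}
Given $s \in (0,1]$, $t \in [0,2]$ and $\eta > 0$, there is $\e_{1} > 0$ such that the following holds for all small enough $\delta$, and all $\rho \in [\delta,1]$. If $(\cP,\cT)$ is a $(\rho,s,\delta^{-\e_{1}},M)$-nice configuration with $|\cT(p)| = M$ for all $p \in \cP$, and $\cP \subset [0,1)^{2}$ is a Frostman $(\rho,t,\delta^{-\e_{1}})$-set, then $|\cT| \geq \delta^{\eta}\rho^{-\gamma(t)}M$.
\end{lem}

\begin{proof}
If $t = 0$ or $\rho \geq \delta^{\eta}$, this follows from $|\cT| \geq M$. Otherwise take $\e_{1} := \eta\e_{F}$. Then $\delta^{-\e_{1}} \leq \rho^{-\e_{F}}$ and $\rho \leq \delta^{\eta} \leq \rho_{0}$, so Theorem \ref{thm:RW} applies.
\end{proof}

\begin{lem}\label{lem:cover}
Let $Q \subset [-1,1)^{2}$ be a dyadic square, let $\delta/\ell(Q) \leq \rho \leq 1$, and let $T \in \cT^{\delta}$. Then $S_{Q}(T)$ is covered by a family $\cC(T) \subset \cT^{\rho}$ of at most three tubes, whose slopes lie in the same dyadic $\rho$-interval as $\sigma(T)$.
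\end{lem}

\begin{proof}
If $(x_{0},y_{0})$ is the lower left corner of $Q$, then $S_{Q}$ maps the line $y = ax + b$ to the line $y = ax + (ax_{0} + b - y_{0})/\ell(Q)$. As $(a,b)$ ranges over a dyadic $\delta$-square, the slope stays in one dyadic $\rho$-interval, and the new intercept stays in an interval of length $2\delta/\ell(Q) \leq 2\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section, $(\cP,\cT)$ is a $(\delta,s,\delta^{-\e},M)$-nice configuration. One of the four unit squares in $[-1,1)^{2}$, say $U$, contains at least a quarter of $\cP$. Discarding the rest does not increase the constants $K_{\kappa}(\cP)$, so at the cost of a factor $4$ in \eqref{eq:main} we may assume that $\cP \subset U$. From now on, a \emph{square} means a dyadic square $Q \subset U$ containing at least one element of $\cP$. We abbreviate $N(Q) := |\cP \cap Q|$ and $K_{\kappa} := K_{\kappa}(\cP)$.

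Choose $p \in \cP$ uniformly at random, and then $T \in \cT(p)$ uniformly at random. For a square $Q$, the law of $T$ given $p \subset Q$ is the probability measure
\[ \nu_{Q}(T) := \frac{1}{N(Q)} \sum_{p \in \cP,\ p \subset Q} \frac{\mathbf{1}_{\cT(p)}(T)}{|\cT(p)|}, \qquad T \in \cT. \]
Averaging \eqref{eq:nice} over $p$ gives
\begin{equation}\label{eq:nu}
\nu_{Q}\{T : \sigma(T) \in I\} \leq \delta^{-\e}|I|^{s}
\end{equation}
for all dyadic intervals $I$ with $|I| \in [\delta,1]$.

\begin{definition}
A pair of squares $q \subset Q$ is \emph{$t$-Frostman} if
\[ N(Q') \leq \left(\frac{\ell(Q')}{\ell(Q)}\right)^{t}N(Q) \qquad \text{for all squares } Q' \text{ with } q \subset Q' \subset Q. \]
\end{definition}

\subsection{Growth between two scales}

The next proposition is Theorem \ref{thm:RW}, rewritten as a statement about a typical incidence.

\begin{prop}\label{prop:growth}
Let $t \in [0,2]$ and $\xi > 0$. Assume that $\e$ is small enough in terms of $s,t,\xi$, and that $\delta$ is small enough in terms of $s,t,\xi,\e$. Fix a square $Q$ and a scale $\rho \in [\delta/\ell(Q),1]$, and let $q$ be the square of side-length $\rho\,\ell(Q)$ containing $p$. Then, conditionally on $p \subset Q$, the event
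\begin{equation}\label{eq:bad}
q \subset Q \text{ is $t$-Frostman} \quad \text{and} \quad \nu_{q}(T) < \delta^{2\xi}\rho^{-\gamma(t)}\nu_{Q}(T)
\end{equation}
has probability at most $\delta^{\e}$.
\end{prop}

\begin{proof}
Let $\e \leq \tfrac{1}{4}\min\{\e_{1},\xi\}$, where $\e_{1}$ is given by Lemma \ref{lem:RW} with $\eta = \xi$. Write $\Lambda := \delta^{2\xi}\rho^{-\gamma(t)}$. For a square $q \subset Q$ of side-length $\rho\,\ell(Q)$, let $\mu(q) := N(q)/N(Q)$, and let $B_{q}$ be the set of tubes $T$ satisfying $\nu_{q}(T) > 0$ and \eqref{eq:bad}. The probability in question is $\sum_{q}\mu(q)\nu_{q}(B_{q})$. Suppose that it exceeds $\delta^{\e}$.

We first pass to $\rho$-tubes. With $\cC(T)$ as in Lemma \ref{lem:cover}, define for $\bT \in \cT^{\rho}$
\[ \lambda(\bT) := \nu_{Q}\{T : \bT \in \cC(T)\}. \]
Define also $w_{q}(\bT) := \nu_{q}\{T \in B_{q} : \bT \in \cC(T)\}$ if $\bT$ meets $S_{Q}(q)$, and $w_{q}(\bT) := 0$ otherwise. Since $|\cC(T)| \leq 3$, both $\lambda$ and $w_{q}$ have total mass at most $3$. Summing \eqref{eq:bad} over $T$ gives the first of the following bounds, and \eqref{eq:nu} gives the second:
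\begin{equation}\label{eq:w}
w_{q}(\bT) \leq \Lambda\lambda(\bT), \qquad \sum_{\sigma(\bT) \in I} w_{q}(\bT) \leq 3\delta^{-\e}|I|^{s}.
\end{equation}
Here $I$ is any dyadic interval with $|I| \in [\rho,1]$. Every $T \in B_{q}$ meets $q$, so some tube of $\cC(T)$ meets $S_{Q}(q)$. Hence $\sum_{q,\bT}\mu(q)w_{q}(\bT) > \delta^{\e}$.

Next we pigeonhole. The non-zero values of $\mu(q)$ and $w_{q}(\bT)$ lie in $[\delta^{4},1]$, because $N(Q) \leq \delta^{-2}$ and $|\cT(p)| \leq 14/\delta$. They therefore fall into $O(\log(1/\delta))$ dyadic ranges, and we can find $\mu_{0},w_{0} > 0$ such that
\[ \sum_{\mu(q) \in [\mu_{0},2\mu_{0})} \mu(q)\,w_{q}(E_{q}) \geq 4\delta^{2\e}, \qquad \text{where } E_{q} := \{\bT : w_{q}(\bT) \in [w_{0},2w_{0})\}. \]
Let $\cP'$ consist of those $q$ in this sum for which $w_{q}(E_{q}) \geq \delta^{2\e}$. The other terms contribute at most $\delta^{2\e}$, and always $w_{q}(E_{q}) \leq 3$, so $\mu(\cP') \geq \delta^{2\e}$. Each $E_{q}$ with $q \in \cP'$ has at least $M' := \lceil \delta^{2\e}/(2w_{0}) \rceil$ elements. Let $\cT'(q)$ consist of exactly $M'$ of them, and let $\cT' := \bigcup_{q \in \cP'}\cT'(q)$. We record that
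\begin{equation}\label{eq:sizes}
\mu_{0}^{-1} \leq 2\delta^{-2\e}|\cP'| \quad \text{and} \quad w_{0}^{-1} \leq 2\delta^{-2\e}M'.
\end{equation}

We now check that Lemma \ref{lem:RW} applies to $(S_{Q}(\cP'),\cT')$. If $q \in \cP'$, then $B_{q} \neq \emptyset$, so the pair $q \subset Q$ is $t$-Frostman. Thus, whenever a square $Q' \subset Q$ of side-length $r\ell(Q)$ contains an element of $\cP'$,
\[ |\cP' \cap Q'| \leq \mu_{0}^{-1}\frac{N(Q')}{N(Q)} \leq \mu_{0}^{-1}r^{t} \leq 2\delta^{-2\e}r^{t}|\cP'|. \]
The tubes in $\cT'(q)$ meet $S_{Q}(q)$, and by \eqref{eq:w} and \eqref{eq:sizes},
\[ |\{\bT \in \cT'(q) : \sigma(\bT) \in I\}| \leq 3\delta^{-\e}|I|^{s}w_{0}^{-1} \leq 6\delta^{-3\e}|I|^{s}M'. \]
Since $6\delta^{-3\e} \leq \delta^{-\e_{1}}$, the lemma yields $|\cT'| \geq \delta^{\xi}\rho^{-\gamma(t)}M'$.

On the other hand, \eqref{eq:w} shows that $\lambda(\bT) \geq w_{0}/\Lambda$ for every $\bT \in \cT'$. As $\lambda$ has mass at most $3$,
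\[ |\cT'| \leq 3\Lambda w_{0}^{-1} \leq 6\delta^{2\xi - 2\e}\rho^{-\gamma(t)}M'. \]
Since $\e \leq \xi/4$, the two bounds are incompatible for small $\delta$.
\end{proof}

\subsection{A chain of squares}

The following lemma is deterministic, and concerns the ancestors of one element of $\cP$.

\begin{lem}\label{lem:chain}
Let $m \geq 1$ be an integer, and let $t_{j} := 2j/m$. For each $p \in \cP$ there are squares $U = Q_{0} \supset Q_{1} \supset \cdots \supset Q_{m} = p$, not necessarily distinct, such that $Q_{j+1} \subset Q_{j}$ is $t_{j}$-Frostman for $0 \leq j < m$, and the ratios $\rho_{j} := \ell(Q_{j+1})/\ell(Q_{j})$ satisfy
\begin{equation}\label{eq:chain}
\prod_{j=0}^{m-1}\rho_{j}^{-\min\{t_{j},\kappa\}} \geq \delta^{2/m}\frac{|\cP|}{K_{\kappa}}, \qquad \kappa \in [0,2].
\end{equation}
\end{lem}

\begin{proof}
The square $Q_{0} := U$ maximises $N(Q)/\ell(Q)^{t_{0}} = N(Q)$. For $j \geq 1$, let $Q_{j}$ maximise $N(Q)/\ell(Q)^{t_{j}}$ among the squares with $p \subset Q \subset Q_{j-1}$. We may take $Q_{m} = p$, because $t_{m} = 2$ and $N(Q) \leq (\ell(Q)/\delta)^{2}$.

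The maximality of $Q_{j}$ implies that $Q_{j+1} \subset Q_{j}$ is $t_{j}$-Frostman. The maximality of $Q_{j+1}$, tested against $Q_{j}$, gives
\[ \frac{N(Q_{j})}{N(Q_{j+1})} \leq \rho_{j}^{-t_{j+1}} = \rho_{j}^{-t_{j}}\rho_{j}^{-2/m}. \]
Let $i$ be the least index with $t_{i} \geq \kappa$. Since $\rho_{0}\cdots\rho_{i-1} \geq \delta$, the last display and \eqref{eq:K} show, respectively, that
\[ \prod_{j < i}\rho_{j}^{-t_{j}} \geq \delta^{2/m}\frac{|\cP|}{N(Q_{i})} \quad \text{and} \quad \prod_{j \geq i}\rho_{j}^{-\kappa} = \left(\frac{\ell(Q_{i})}{\delta}\right)^{\kappa} \geq \frac{N(Q_{i})}{K_{\kappa}}. \]
The product of these two inequalities is \eqref{eq:chain}.
\end{proof}

\subsection{Conclusion of the proof}

Let $m := \lceil 8/\eta \rceil$ and $\xi := m^{-2}$. Choose $\e \leq \eta/4$ so small that Proposition \ref{prop:growth} holds for each of the exponents $t_{j} = 2j/m$, $0 \leq j < m$.

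There are at most $(1 + \log_{2}(1/\delta))^{2}$ pairs of scales in $[\delta,1]$. So the probability that \eqref{eq:bad} occurs for some squares $p \subset q \subset Q$, with $\rho = \ell(q)/\ell(Q)$, and some $t \in \{t_{0},\ldots,t_{m-1}\}$, is at most
\[ m(1 + \log_{2}(1/\delta))^{2}\delta^{\e} < \tfrac{1}{2} \]
for small $\delta$. Moreover, $T$ has law $\nu_{U}$, so the event $\nu_{U}(T) < 1/(2|\cT|)$ has probability at most $\tfrac{1}{2}$. Fix $p \in \cP$ and $T \in \cT(p)$ for which neither of these two events occurs.

Let $Q_{0},\ldots,Q_{m}$ be the squares given by Lemma \ref{lem:chain} for this $p$. Since $\nu_{p}(T) = 1/|\cT(p)| \leq \delta^{-\e}/M$, and each pair $Q_{j+1} \subset Q_{j}$ is $t_{j}$-Frostman,
\[ \frac{2\delta^{-\e}|\cT|}{M} \geq \frac{\nu_{p}(T)}{\nu_{U}(T)} = \prod_{j=0}^{m-1}\frac{\nu_{Q_{j+1}}(T)}{\nu_{Q_{j}}(T)} \geq \delta^{2m\xi}\prod_{j=0}^{m-1}\rho_{j}^{-\gamma(t_{j})}. \]
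By \eqref{eq:gamma}, the last product is the geometric mean of the products in \eqref{eq:chain} with $\kappa = s$ and $\kappa = 2-s$. Therefore
\[ |\cT| \geq \tfrac{1}{2}\delta^{\e + 4/m}M\frac{|\cP|}{\sqrt{K_{s}K_{2-s}}}. \]
As $\e + 4/m \leq 3\eta/4$, this proves \eqref{eq:main} for small $\delta$, with room for the factor $4$ lost at the start of the section. \qed

\section{Proof of Theorems \ref{thm:single}, \ref{thm:KT} and \ref{thm:product}}\label{sec:cor}

It remains to estimate $K_{s} = K_{s}(\cP)$ and $K_{2-s} = K_{2-s}(\cP)$ in each case. Below, $Q$ is a dyadic square with $\ell(Q) \in [\delta,1]$, and $R := \ell(Q)/\delta$. We will repeatedly use that $\min\{x,y\} \leq x^{\theta}y^{1-\theta}$ for $x,y > 0$ and $\theta \in [0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $\Delta \geq \tfrac{1}{2}\delta|\cP|^{1/2}$ be the side-length of the squares in \eqref{eq:single}, and let $\kappa \in \{s,2-s\}$. If $\ell(Q) \leq \Delta$, then
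\[ |\cP \cap Q| \leq \min\{R^{2},\delta^{u}|\cP|\} \leq R^{\kappa}\delta^{u(1-\kappa/2)}|\cP|^{1-\kappa/2}. \]
If $\ell(Q) > \Delta$, then $Q$ is a union of at most $4R^{2}/|\cP|$ squares from $\cD_{\Delta}$, so
\[ |\cP \cap Q| \leq \min\{4\delta^{u}R^{2},|\cP|\} \leq 4R^{\kappa}\delta^{u\kappa/2}|\cP|^{1-\kappa/2}. \]
Both $\kappa/2$ and $1 - \kappa/2$ are at least $s/2$. Hence $K_{\kappa} \leq 4\delta^{su/2}|\cP|^{1-\kappa/2}$, and $K_{s}K_{2-s} \leq 16\delta^{su}|\cP|$. Theorem \ref{thm:main} with $\eta := \tfrac{1}{2}(\tfrac{t}{2} + \tfrac{su}{2} - \zeta)$ now gives, for small $\delta$,
\[ |\cT| \geq \tfrac{1}{4}\delta^{\eta}M\delta^{-t/2 - su/2} \geq M\delta^{-\zeta}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KT}]
Since $t \leq 2-s$, we have $K_{2-s} \leq \delta^{-\e}$. Since $s \leq t$,
\[ |\cP \cap Q| \leq \min\{\delta^{-\e}R^{t},|\cP|\} \leq \delta^{-\e}R^{s}|\cP|^{1-s/t}, \]
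so $K_{s} \leq \delta^{-\e}|\cP|^{1-s/t}$. Apply Theorem \ref{thm:main} with $\eta/2$ in place of $\eta$, and take $\e \leq \eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $\cP := A \times B$. Since $\alpha + \beta \leq 2-s$, we have $K_{2-s} \leq \delta^{-2\e}$. Put $s_{1} := \min\{\alpha,s\} \in [0,\alpha]$ and $s_{2} := s - s_{1} \in [0,\beta]$. Arguing as in the previous proof in each coordinate,
\[ |\cP \cap Q| \leq \delta^{-2\e}R^{s_{1}}|A|^{1-s_{1}/\alpha}R^{s_{2}}|B|^{1-s_{2}/\beta}, \]
so $K_{s} \leq \delta^{-2\e}|A|^{1-s_{1}/\alpha}|B|^{1-s_{2}/\beta}$. If $\e \leq \eta/4$, then Theorem \ref{thm:main} with $\eta/2$ in place of $\eta$ gives
\[ |\cT| \geq \delta^{\eta}M|A|^{(\alpha+s_{1})/(2\alpha)}|B|^{(\beta+s_{2})/(2\beta)}. \]
This is the claimed bound in both cases.
\end{proof}

\end{document}
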